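# Higher-order Peregrine solitons and asymptotic estimates for the nonlinear Schrödinger equations on Hermitian symmetric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang, Ling and Yan constructed rogue waves of all orders for the $n$-component NLS equation from a plane wave with an $(n+1)$-fold characteristic root. We extend this theory from projective space to the focusing Fordy–Kulish equation on every irreducible Hermitian symmetric space. This includes the rectangular, symmetric and skew-symmetric matrix NLS equations of every size. Using Kostant's cyclic element, we construct plane waves whose Lax matrix is principal nilpotent at one spectral point, and we prove that they are the only maximally degenerate ones. On each of them, the points of the affine Grassmannian give pairwise distinct smooth rational rogue waves. We compute their degrees, prove that they split uniformly at the roots of governing polynomials, and find their maximal amplitudes at every order.

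*Keywords:* Fordy–Kulish equations, matrix NLS equation, Darboux transform, Coxeter element, higher-order Peregrine solitons, asymptotic estimates

## 1. Introduction

### 1.1 The Fordy–Kulish nonlinear Schrödinger equations

The focusing nonlinear Schrödinger (NLS) equation $\mathrm iq_t+\frac12q_{xx}+|q|^2q=0$ has a rational solution, due to Peregrine [1], that is localized in both space and time on a plane wave. It is the standard model of a rogue wave (RW) and the first member of an infinite hierarchy [2]. Such solutions arise where the Lax matrix of the background has a nontrivial Jordan block [3], and larger blocks give richer families.

For the $n$-component equation, Zhang, Ling and Yan [4] (see also [5]) found that the amplitudes and wave numbers
$$a_j=\zeta\csc\frac{j\pi}{n+1},\qquad b_j=\zeta\cot\frac{j\pi}{n+1}\tag{1}$$
produce a single Jordan block of size $n+1$. They obtained RWs of every order, their maximal amplitudes, and governing polynomials for their patterns in low degrees.

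Later work built on the background (1). Following the pattern analysis of Yang and Yang [6], Zhang, Huang, Feng and Wu [7] introduced general multi-indices. Lin and Ling [8] described the patterns with many large parameters for every $n$. Further polynomial families were studied in 2026 [9, 10]. All of these works concern scalar or vector fields.

The $n$-component equation is the member attached to $\mathbb{CP}^n$ in the family of Fordy and Kulish [11]. Let $\mathfrak g$ be a complex simple Lie algebra with Coxeter number $h$, and let $\dagger$ be the adjoint defined by a compact real form. Normalize the invariant form $(\,,)$ so that long roots have squared length $2$. Let $J=J^\dagger\ne0$ satisfy $(\operatorname{ad}J)^3=\operatorname{ad}J$. Write $\mathfrak g=\mathfrak k\oplus\mathfrak p$, with $\mathfrak k$ the kernel and $\mathfrak p$ the image of $\operatorname{ad}J$.

The field is $Q=q+q^\dagger\in\mathfrak p$, where $[J,q]=-q$, and $\|q\|^2=(q,q^\dagger)$. The focusing equation is
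$$\mathrm iQ_t=\tfrac12[J,Q_{xx}]+\tfrac14[Q,[Q,[J,Q]]].\tag{2}$$
It is the compatibility condition of $\Phi_x=U\Phi$, $\Phi_t=V\Phi$, where
$$U=\mathrm i(\lambda J+Q),\qquad V=\tfrac{\mathrm i}2\left(\lambda^2J+\lambda Q+\tfrac12[Q,[J,Q]]-\mathrm i[J,Q_x]\right).\tag{3}$$
The possible cases are as follows.

| $\mathfrak g$ | field $q$ | $h$ |
|---|---|---|
| $\mathfrak{sl}_{m+n}$ | $n\times m$ matrix | $m+n$ |
| $\mathfrak{sp}_{2n}$ | symmetric $n\times n$ matrix | $2n$ |
| $\mathfrak{so}_{2n}$ | skew-symmetric $n\times n$ matrix | $2n-2$ |
| $\mathfrak{so}_{n+2}$ | Kulish–Sklyanin $n$-vector | $2\lceil n/2\rceil$ |
| $\mathfrak e_6,\ \mathfrak e_7$ | $16$, $27$ components | $12$, $18$ |

In the first three rows, (2) reads $\mathrm iq_t+\frac12q_{xx}+qq^\dagger q=0$. The case $m=1$ is that of [4], and $\mathfrak{sp}_4$ describes an integrable spin-1 condensate [12].

Spinor RWs are known on spatially constant backgrounds [13, 14]. In [14], the Lax matrix at the branch point has square zero, so its Jordan blocks have size two. To our knowledge, no analogue of (1) has been found for general matrix fields or for the other symmetric spaces. Two obstacles appear there. The characteristic polynomial can no longer be made linear in $\lambda$, and the amplitudes and wave numbers of a plane wave must satisfy a system of cubic equations.

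### 1.2 The main results

We obtain the following results for every equation (2).

- There are explicit plane waves whose Lax matrix is principal nilpotent at one spectral point. In type $A$, this means a single Jordan block of size $m+n$ (Theorem 1).
- These plane waves are exactly the maximally degenerate ones (Theorem 2).
- They carry pairwise distinct smooth rational RWs, in families indexed by the coroot lattice. The family $\nu$ has degree $d(\nu)=\frac h2(\nu,\nu)+(\rho,\nu)$ (Theorem 3).
- Every sequence in one family splits, along a subsequence, into RWs whose degrees add up to $d(\nu)$. A generic dilated member splits into $d(\nu)$ fundamental RWs, with an error estimate that is uniform on the plane (Theorem 4).
- The maximal amplitudes at every order have closed formulas (Theorem 5).

For $m=1$ we recover (1) and both amplitude formulas of [4].

Several tools come from elsewhere. The Darboux transform is that of Terng and Uhlenbeck [15]. The two Cartan subalgebras of Section 2.1 are Kostant's [16] and are familiar from affine Toda theory [17]. The cotangent matrix in Appendix A goes back to Calogero and Perelomov [18]. The function $d(\nu)$ generalizes the size of a core partition [19]. The governing polynomials are restrictions of polynomial Drinfeld–Sokolov tau functions [20].

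Section 2 collects the algebraic facts and the Darboux transform. Section 3 treats the backgrounds and the fundamental RW, and Section 4 treats higher orders. Section 5 concludes.

## 2. Preliminaries

### 2.1 Plane waves and the cyclic element

Since $[\mathfrak p,\mathfrak p]\subset\mathfrak k$, the Jacobi identity gives
$$[Y,[J,Z]]=[Z,[J,Y]],\qquad Y,Z\in\mathfrak p.\tag{4}$$

A *plane wave* is a solution
$$Q^{\rm bg}=\operatorname{Ad}K\,Q_0,\qquad K=e^{\mathrm i(Bx+\Omega t)},\qquad Q_0=a+a^\dagger,$$
where $B,\Omega\in\mathfrak k$ are Hermitian and commute. The gauge $\Phi=K\Psi$ turns (3) into $\Psi_x=\mathrm iX\Psi$, $\Psi_t=\mathrm iT\Psi$, with
$$X=\lambda J+Q_0-B,\qquad 2T=\lambda^2J+\lambda Q_0+\tfrac12[Q_0,[J,Q_0]]+[J,[B,Q_0]]-2\Omega.\tag{5}$$
Thus this ansatz solves (2) exactly when $[X,T]=0$. We call $X(\lambda)$ the *Lax matrix*.

Fix a $\dagger$-stable Cartan subalgebra $\mathfrak t$, identified with its dual. Let $\alpha_1,\dots,\alpha_r$ be the simple roots and $\theta=\sum n_i\alpha_i$ the highest root. Put $\alpha_0=-\theta$ and $n_0=1$.

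Define $\rho\in\mathfrak t$ by $(\alpha_i,\rho)=1$ for $i\ge1$. Let $\mathfrak g_k$ be the $k$-eigenspace of $\operatorname{ad}\rho$, so that $|k|<h$. Choose root vectors $e_i$ for $\alpha_i$ with $(e_i,e_i^\dagger)=1$, and put
$$\Lambda=\sum_{i=0}^r\sqrt{n_i}\,e_i,\qquad c=e^{2\pi\mathrm i\rho/h},\qquad\omega=e^{2\pi \mathrm i/h}.$$

We use these results of Kostant [16].

- An element of $\bigoplus_{k>0}\mathfrak g_k$ is principal nilpotent if and only if all its simple root components are nonzero. Its centralizer then consists of nilpotent elements.
- An element $\sum_{i=0}^r b_ie_i$ with all $b_i\ne0$ is regular semisimple.
- On the centralizer $\mathfrak h$ of $\Lambda$, $\operatorname{Ad}c$ acts as a Coxeter element. It has no fixed vector, and its $\omega$-eigenspace is $\mathbb C\Lambda$.

We have $[\Lambda,\Lambda^\dagger]=\sum n_i\alpha_i=0$, so $\mathfrak h$ is $\dagger$-stable. Each $H\in\mathfrak h$ decomposes into eigenvectors of $\operatorname{Ad}c$:
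$$H=\sum_{k=1}^{h-1}H_k,\qquad H_k=H_k^++H_k^-\in\mathfrak g_k\oplus\mathfrak g_{k-h}.$$
We write $H^\pm=\sum_kH_k^\pm$.

### 2.2 The loop group and its basic module

Let $G$ be the simply connected group of $\mathfrak g$. Let $L$ be the basic module of the affine algebra, on which
$$[z^kY,z^lZ]=z^{k+l}[Y,Z]+k\delta_{k+l,0}(Y,Z).$$
It is generated by a vector $v_0$ with $\mathfrak g[z]v_0=0$. The following facts are standard [21–23].

**(A)** The module $L$ has an inner product with $\|v_0\|=1$ and $(z^kY)^\dagger=z^{-k}Y^\dagger$. It is an orthogonal sum of finite-dimensional spaces $L_j$, $j\ge0$. The space $z^k\mathfrak g_l$ has *degree* $l+hk$ and maps $L_j$ to $L_{j-l-hk}$. We have $L_0=\mathbb Cv_0$ and $L_1=\mathbb Cv_1$, where $v_1=z^{-1}e_0^\dagger v_0$. Only multiples of $v_0$ are killed by all of $ze_0,e_1,\dots,e_r$.

**(B)** The group $G((z))$ acts projectively on $L$. The orbit of $[v_0]$ is the affine Grassmannian $\mathrm{Gr}=G((z))/G[[z]]$. It meets each $\mathbb P(L_{\le d})$ in a closed set.

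Let $\mathcal G$ be the group of Laurent polynomial loops $g$ that are unitary on $|z|=1$ and have $g(1)=1$. It acts by unitary operators and is simply transitive on $\mathrm{Gr}$. For $Z\in\mathfrak g[z,z^{-1}]$ we have, as operators on $L$,
$$g^{-1}Zg=\operatorname{Ad}(g^{-1})Z-\operatorname{Res}_{z=0}(g'g^{-1},Z).$$

**(C)** For $\nu$ in the coroot lattice, $[v_\nu]=z^\nu[v_0]$ is a weight line in $L_{d(\nu)}$, where
$$d(\nu)=\tfrac h2(\nu,\nu)+(\rho,\nu).$$
Let $\mathfrak n_\nu$ be spanned by the root vectors $z^kY_\alpha$ of positive degree with $k<(\alpha,\nu)$, and put $\ell(\nu)=\dim\mathfrak n_\nu$.

Then $\mathrm{Gr}$ is the disjoint union of the cells $C_\nu=\exp(\mathfrak n_\nu)[v_\nu]\cong\mathbb C^{\ell(\nu)}$. Each cell is invariant under exponentials of elements of positive degree. The top-degree component of a vector in $C_\nu$ is a multiple of $v_\nu$.

Likewise, $\mathrm{Gr}$ is the disjoint union of opposite cells $C^{\nu'}$, in which the lowest component is a multiple of $v_{\nu'}$. A nonempty intersection $C_\nu\cap C^{\nu'}$ has dimension $\ell(\nu)-\ell(\nu')$. The only cells with $\ell\le1$ are those of $v_0$ and $v_1$.

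For $0\ne v\in L$, define $A[v]\in\mathfrak g$ by
$$(A[v],Y)=-\sum_{k\in\mathbb Z}\frac{\langle v,z^kYv\rangle}{\langle v,v\rangle},\qquad Y\in\mathfrak g.\tag{6}$$
The sum is finite. The function $A$ is Hermitian-valued, is smooth on each $\mathbb P(L_{\le d})$, and vanishes at $[v_0]$. If $[v]=g[v_0]$ with $g\in\mathcal G$, then (B) gives
$$\frac{\langle v,Zv\rangle}{\langle v,v\rangle}=-\operatorname{Res}_{z=0}(g'g^{-1},Z),\qquad\text{hence}\qquad A[v]=g'(1).\tag{7}$$

### 2.3 Darboux transform with poles of arbitrary order

Fix a plane wave and $\eta>0$. Put
$$z=\frac{\lambda-\mathrm i\eta}{\lambda+\mathrm i\eta},\qquad \Psi=e^{\mathrm ixX+\mathrm itT}.$$
The Taylor series of $\Psi$ at $z=0$ lies in $G[[z]]$.

**Lemma 1.** *Let $[v]=\gamma[v_0]$ and $\Psi(x,t)[v]=g(x,t)[v_0]$, with $\gamma,g\in\mathcal G$. Put $A=g'(1)$. Then*
$$Q=\operatorname{Ad}K\big(Q_0+2\mathrm i\eta[A,J]\big)\tag{8}$$
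*is a smooth solution of (2), and $\Phi=Kg^{-1}\Psi\gamma$ solves its Lax pair. Moreover,*
$$\|q\|^2=\|a\|^2+2\eta\,\partial_x(A,J).\tag{9}$$

*Proof.* The line $\Psi[v]$ moves smoothly in a finite-dimensional subspace. By (7), $g'g^{-1}$ is therefore smooth in $(x,t)$, and so is $g$.

The function $g^{-1}\Psi\gamma$ is holomorphic for $\lambda\neq\pm\mathrm i\eta$. It fixes $[v_0]$, so it is also holomorphic at $\mathrm i\eta$. It is unitary for real $\lambda$, so by reflection it is entire.

Near $\lambda=\infty$, write $Kg^{-1}K^{-1}=\exp(Z_1/\lambda+Z_2/\lambda^2+\cdots)$. Since $z=1-2\mathrm i\eta/\lambda+\cdots$, we have $Z_1=2\mathrm i\eta\operatorname{Ad}K\,A$. Put $\delta=[Z_1,J]=Q-Q^{\rm bg}$. Liouville's theorem gives
$$\Phi_x\Phi^{-1}=\mathrm i(\lambda J+Q),\qquad\Phi_t\Phi^{-1}=\tfrac{\mathrm i}2(\lambda^2J+\lambda Q+V_0),$$
$$V_0=V_0^{\rm bg}+[Z_2,J]+\tfrac12[Z_1,\delta]+[Z_1,Q^{\rm bg}].$$
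Here $V_0^{\rm bg}$ is the corresponding term of (3) for the background.

The coefficient of $\lambda$ in the compatibility condition gives $V_0^{\mathfrak p}=-\mathrm i[J,Q_x]$. Since $Z_1^{\mathfrak p}=-[J,\delta]$, identity (4) gives
$$V_0^{\mathfrak k}=\tfrac12[Q^{\rm bg},[J,Q^{\rm bg}]]+\tfrac12[\delta,[J,\delta]]+[Q^{\rm bg},[J,\delta]]=\tfrac12[Q,[J,Q]].$$
Thus $\Phi$ solves (3), and $Q$ solves (2).

The coefficient of $\lambda^{-1}$ in $\Phi_x\Phi^{-1}$ vanishes:
$$Z_{1,x}+\mathrm i\big([Z_2,J]+\tfrac12[Z_1,\delta]+[Z_1,Q^{\rm bg}]\big)=0.$$
Pairing with $J$ gives $(Z_1,J)_x=\mathrm i\big(\frac12(\delta,\delta)+(\delta,Q^{\rm bg})\big)$, which is (9). ∎

## 3. Fundamental rational RWs: backgrounds, classification and examples

### 3.1 Plane waves with a principal nilpotent Lax matrix

Call $J$ *admissible* if $J\in\mathfrak h$ and $(J,e_0^\dagger)\ne0$. Every $J$ is conjugate under the compact group to an admissible one. Indeed, its conjugates in $\mathfrak h$ form a Weyl orbit, which spans $\mathfrak h$, and $(\Lambda,e_0^\dagger)=1$. Conjugate choices of $J$ give equivalent equations, so we assume that $J$ is admissible. Then $J_1=(J,e_0^\dagger)\Lambda$.

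Fix $\zeta>0$ and put $\eta=h\zeta$. For $H\in\mathfrak h$, define
$$S_H=\mathrm i\eta(H^+-H^-),\qquad X_H=\lambda H+S_H,\qquad DH=\mathrm i\zeta\sum_k(2k-h)H_k\in\mathfrak h.$$
Both $S_H$ and $DH$ are Hermitian when $H$ is.

**Theorem 1.** *Put*
$$Q_0=2\mathrm i\zeta[\rho,J],\qquad B=DJ,\qquad 2\Omega=\tfrac12[Q_0,[J,Q_0]]-S_B^{\mathfrak k}.\tag{10}$$
*Then $\Omega\in\mathfrak h$, and these data define a plane wave with*
$$X=X_J,\qquad T=\tfrac12(\lambda X_J+X_B).$$
*The matrix $X(\mathrm i\eta)=2\mathrm i\eta J^+$ is principal nilpotent.*

We call it a *Coxeter background*.

*Proof.* With $w^h=z$, we have
$$X_H=(\lambda+\mathrm i\eta)(H^++zH^-)=(\lambda+\mathrm i\eta)\operatorname{Ad}(w^{-\rho})\sum_kw^kH_k.\tag{11}$$
Hence all the $X_H$ commute. Comparing powers of $\lambda$ gives
$$[H,S_{H'}]=[H',S_H],\qquad[S_H,S_{H'}]=0\qquad(H,H'\in\mathfrak h).\tag{12}$$

Next, $[\rho,H]=\sum_k\big(kH_k^++(k-h)H_k^-\big)$, and so
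$$S_H=2\mathrm i\zeta[\rho,H]-DH.\tag{13}$$
In particular, $S_J=Q_0-B$. The first identity in (12), with $H'=J$, now gives $S_H^{\mathfrak p}=[J,[H,Q_0]]$.

The $\mathfrak k$-part of $[S_H,S_J]=0$ is $[S_H^{\mathfrak p},Q_0]=[S_H^{\mathfrak k},B]$. By (4), the left side equals $-\frac12[H,[Q_0,[J,Q_0]]]$. By (12), the right side equals $-[H,S_B^{\mathfrak k}]$. Thus $[H,\Omega]=0$ for all $H\in\mathfrak h$, and $\Omega\in\mathfrak h$.

Substitution in (5) gives $X=X_J$ and $2T=\lambda^2J+\lambda Q_0+S_B=\lambda X_J+X_B$. These matrices commute, so we have a plane wave. Finally, the simple root components of $J^+$ are the nonzero numbers $\sqrt{n_i}\,(J,e_0^\dagger)$. ∎

### 3.2 The classification of maximally degenerate plane waves

Call a plane wave *maximally degenerate* at $\lambda_0$, with $\operatorname{Im}\lambda_0>0$, if the following two conditions hold.

**(a)** $X(\lambda_0)$ is principal nilpotent, and the spectral radius of $\operatorname{ad}X(\lambda)$ is not $o(|\lambda-\lambda_0|^{1/h})$.

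**(b)** The projection onto $\ker\operatorname{ad}X(\lambda)$ along $\operatorname{im}\operatorname{ad}X(\lambda)$, which is a rational function of $\lambda$, has no other pole in the upper half-plane.

Informally, all the branching in the upper half-plane is concentrated at $\lambda_0$ and has order $h$. In the vector case, an $(n+1)$-fold root implies both conditions, because $\lambda$ is then a rational function of degree $n+1$ on the spectral curve with only two critical points.

**Theorem 2.** *Up to conjugation and Galilean boosts, the maximally degenerate plane waves are exactly the Coxeter backgrounds.*

*Proof.* Coxeter backgrounds satisfy (a) and (b) by (11), since $J_1$ is regular in $\mathfrak h$.

For the converse, a boost adds a real multiple of $J$ to $B$, so we may take $\lambda_0=\mathrm i\eta$. After a unitary conjugation, $e=X(\mathrm i\eta)$ lies in $\bigoplus_{k>0}\mathfrak g_k$. Since $2\mathrm i\eta J=e-e^\dagger$, we can write $J=\sum_{k=1}^{h-1} J_k$ with $J_k\in\mathfrak g_k\oplus\mathfrak g_{k-h}$. Then
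$$X=(\lambda+\mathrm i\eta)\,w\operatorname{Ad}(w^{-\rho})\,\mathcal Y(w),\qquad\mathcal Y(w)=\sum_kw^{k-1}J_k.$$

Write $J_1=\sum_{i=0}^rb_ie_i$. Principal nilpotency gives $b_1,\dots,b_r\ne0$. If $b_0=0$, then $\mathcal Y(0)$ is nilpotent and the spectral radius is $o(|w|)$, contrary to (a). So $J_1$ is regular semisimple.

Let $\Pi(w)$ be the projection in (b) formed with $\mathcal Y(w)$. It is regular at $w=0$, and by (b) it has no pole in $|w|<1$. We also have
$$\mathcal Y(w)^\dagger=\bar w^{\,h-2}\mathcal Y(1/\bar w).$$
Hence $\Pi$ is an orthogonal projection at generic points of $|w|=1$, so it has no pole on that circle. By reflection, it has no pole outside the circle, including at infinity. Therefore $\Pi$ is constant, and every $J_k$ commutes with $J_1$.

In particular, $0=[J_1,J_1^\dagger]=\sum|b_i|^2\alpha_i$, so $|b_i|^2$ is proportional to $n_i$. A conjugation by the compact torus of $\mathfrak t$ makes $J_1$ a multiple of $\Lambda$. Then $J$ is admissible and $Q_0-B=S_J$, which determines $Q_0$ and $B$.

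Equation (2) determines $[\Omega,Q_0]$. The difference of two possible values of $\Omega$ is therefore Hermitian and commutes with $e$, so it is zero. ∎

### 3.3 The formula of the fundamental RW

From now on, the background is (10). Put
$$s=x+\mathrm i\zeta t,\qquad\kappa=-2\eta(J,e_0^\dagger)\ne0,\qquad P=\kappa\Big(ze_0+\sum_{i=1}^r\sqrt{n_i}\,e_i\Big).$$

By (11), the homogeneous components of $X$ and $T$, as series in $z$, are multiples of the commuting elements $z^l(J_k^++zJ_k^-)$. The degree-one part of $\mathrm iX$ is $P$. Since $B_1=\mathrm i\zeta(2-h)J_1$, the degree-one part of $\mathrm iT$ is $\frac12\big(\mathrm i\zeta h+\mathrm i\zeta(2-h)\big)P=\mathrm i\zeta P$. Thus
$$\mathrm ixX+\mathrm itT=sP+\sum_{k\ge2}P_k(s),\tag{14}$$
where $P_k(s)$ has degree $k$ and is real-linear in $s$. The fact that $s$ is a complex coordinate on the $(x,t)$-plane is what will force localization in every direction.

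Taking $v=v_1$ gives $\Psi v=v_1+uv_0$ with $u=\kappa s$. Then (6) and Lemma 1 yield the *fundamental RW*
$$Q=2\mathrm i\zeta\operatorname{Ad}K\left[\rho-h\,\frac{\theta+ue_0+\bar ue_0^\dagger}{1+|u|^2},\ J\right].\tag{15}$$

*Example 1 (the $n\times m$ matrix equation).* Let $h=m+n$ and $\varphi_j=j\pi/h$. Choose $I\subset\{0,\dots,h-1\}$ with $|I|=m$ and $\sum_{l\in I}\omega^l\ne0$. Index rows by $j\notin I$ and columns by $l\in I$.

Put $\varphi_{jl}=\varphi_j-\varphi_l$ and $a_{jl}=\zeta\csc\varphi_{jl}$. Let $R_j$ and $R_l$ be the sums of the squared entries of $a$ in row $j$ and column $l$. Appendix A shows that the background is
$$q_{jl}^{\rm bg}=a_{jl}\exp\mathrm i\Big[(B_j-B_l)x+\tfrac12(h^2\zeta^2-R_j-R_l)t\Big],\qquad B_k=\zeta\!\!\sum_{l\in I\setminus\{k\}}\!\!\cot\varphi_{kl}.\tag{16}$$
With $u=-2\zeta s\sum_{l\in I}\omega^{-l}$, the fundamental RW is
$$q_{jl}=q^{\rm bg}_{jl}\left[1-4\sin\varphi_{jl}\,\frac{\sin\varphi_{jl}+\mathrm i\operatorname{Re}\big(ue^{\mathrm i(\varphi_j+\varphi_l)}\big)}{1+|u|^2}\right].\tag{17}$$
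The choice $I=\{0\}$ gives (1).

*Example 2 (the spin-1 condensate).* Take $m=n=2$, $I=\{0,1\}$ and $\zeta=1$. With $\tau=1+8x^2+8t^2$, formula (17) is the symmetric matrix
$$q=e^{5\mathrm it}\begin{pmatrix}e^{2\mathrm ix}\Big(1-\frac{4-8\mathrm i(x-t)}\tau\Big)&\sqrt2\Big(1-\frac{2+8\mathrm it}\tau\Big)\\[6pt]\sqrt2\Big(1-\frac{2+8\mathrm it}\tau\Big)&e^{-2\mathrm ix}\Big(1-\frac{4+8\mathrm i(x+t)}\tau\Big)\end{pmatrix}.$$
The Lax matrix of its background is a single Jordan block of size four at $\lambda=4\mathrm i$.

## 4. Higher-order rational RWs: dynamics and maximal amplitude

### 4.1 An explicit formula for all orders

**Lemma 2.** *The vector $P^{d(\nu)}v_\nu$ is a nonzero multiple of $v_0$.*

In type $A$, this is essentially a result of Segal and Wilson [24]. The proof below uses the idea of an additive group action with a single fixed point [25].

*Proof.* Let $k$ be maximal with $y=P^kv_\nu\ne0$. Then $[y]=\lim_{s\to\infty}[e^{sP}v_\nu]$ lies in $\mathrm{Gr}$, by (B). Since $y$ is homogeneous, (C) shows that it is a weight vector.

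The terms $ze_0y,e_1y,\dots,e_ry$ that occur in $Py=0$ have different weights, so each vanishes. By (A), $y\in\mathbb Cv_0$, and hence $k=d(\nu)$. ∎

For $[v]\in C_\nu$, put
$$v(s)=\exp\Big(sP+\sum_{k\ge2}P_k(s)\Big)v,\qquad\tau=\|v(s)\|^2,\qquad W_v(s)=2\mathrm i\eta\,\big[A[v(s)],J\big].$$
The exponential series terminates on $v$.

**Theorem 3.** *Let $[v]\in C_\nu$ and $d=d(\nu)$.*

*(i) The function*
$$Q_v=\operatorname{Ad}K(Q_0+W_v)=2\mathrm i\zeta\operatorname{Ad}K\,\big[\rho+hA[v(s)],J\big]\tag{18}$$
*is a smooth solution of (2). The function $W_v$ is rational in $(x,t)$, with denominator $\tau$, a positive polynomial of degree $2d$.*

*(ii) As $s\to\infty$, we have $W_v=O(|s|^{-1})$ and*
$$\|q\|^2-\|a\|^2=\partial_x^2\ln\tau=-2d\operatorname{Re}s^{-2}+O(|s|^{-3}).$$
*The first equality holds on the whole plane.*

*(iii) Distinct points of $\mathrm{Gr}$ give distinct solutions. In particular, the family $\nu$ has exactly $\ell(\nu)$ complex parameters.*

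*Proof.* Lemma 1 shows that (18) is a smooth solution. Each operator in (14) lowers the degree by at least one. Hence the $L_k$-component of $v(s)$ is a polynomial in $(x,t)$ of degree at most $d-k$. The $L_d$-component is a nonzero constant. By Lemma 2,
$$f_v(s):=\langle v_0,v(s)\rangle=b\,s^d+O(|s|^{d-1}),\qquad b\ne0.\tag{19}$$
So $\tau$ is positive and has leading part $|b|^2|s|^{2d}$. Together with (6), this proves (i).

It also shows that $[v(s)]$ is at distance $O(|s|^{-1})$ from $[v_0]$, whence $W_v=O(|s|^{-1})$. By (11), $\mathrm iX=-2\eta\big(J^++\sum_{k\ge1}z^kJ\big)$. Therefore $\mathrm iX+(\mathrm iX)^\dagger=-2\eta\sum_{k\in\mathbb Z}z^kJ$, and $\partial_x\ln\tau=2\eta(A,J)$. Now (9) gives (ii).

Suppose that $\gamma_1,\gamma_2\in\mathcal G$ give the same solution. The two functions $\Phi$ of Lemma 1 solve the same Lax pair and equal $1$ at the origin. They therefore coincide, which gives
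$$g_1g_2^{-1}=\Psi\gamma_1\gamma_2^{-1}\Psi^{-1}.$$
By (7), $g_1$ and $g_2$ tend to $1$ on $|z|=1$ as $s\to\infty$. Since $\Psi$ is unitary there for $z\neq1$, we get $\gamma_1=\gamma_2$. ∎

*Example 3.* By Theorem 2, the background of Example 2 is also a Coxeter background for $\mathfrak{sp}_4$. Its symmetric RWs (18) have degrees
$$d=4\nu_1^2+3\nu_1+4\nu_2^2+\nu_2,\qquad(\nu_1,\nu_2)\in\mathbb Z^2.$$
The first positive values are $1,3,4,5,6,7,10,12$. The scalar hierarchy has only triangular degrees.

### 4.2 The governing polynomials and the splitting of RWs

Let $[v]\in C_\nu$ with $\nu\neq0$, and write $v=\sum_{k\le d}v^{(k)}$ with $v^{(k)}\in L_k$. For $M>0$, define the *dilation* and the *governing polynomial* by
$$v^{[M]}=\sum_kM^{d-k}v^{(k)},\qquad\mathcal F_v(\xi)=\langle v_0,e^{\xi P}v\rangle.$$
The dilation multiplies each degree-$k$ coordinate on $\mathfrak n_\nu$ by $M^k$, so $[v^{[M]}]\in C_\nu$. By Lemma 2, $\mathcal F_v$ has degree exactly $d=d(\nu)$.

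**Theorem 4.**

*(i) Every sequence $[v^n]\in C_\nu$ has a subsequence with the following property. There are centres $s_1^n,\dots,s_p^n$ whose mutual distances tend to infinity, and points $[y_j]\in\mathrm{Gr}$ of degrees $d_j\ge1$ with $\sum_j d_j=d$, such that*
$$\sup_s\Big|W_{v^n}(s)-\sum_{j=1}^pW_{y_j}(s-s_j^n)\Big|\to0.$$

*(ii) For $v^n=v^{[M_n]}$ with $M_n\to\infty$, we may assume that each $s_j^n/M_n$ tends to a root of $\mathcal F_v$. The degrees attached to a root add up to its multiplicity.*

*(iii) If all the roots $\xi_1,\dots,\xi_d$ of $\mathcal F_v$ are simple, then as $M\to\infty$,*
$$\sup_s\Big|W_{v^{[M]}}(s)-\sum_{j=1}^dW_{v_1}(s-M\xi_j-\delta_j)\Big|=O(M^{-1}),$$
*where*
$$\delta_j=-\frac{\langle v_0,P_2(\xi_j)e^{\xi_jP}v\rangle}{\mathcal F_v'(\xi_j)}.$$

*(iv) All the roots are simple on a nonempty Zariski open subset of $C_\nu$.*

*Proof.* (i) The flow $v\mapsto v(s)$ is a continuous group action on the compact set $\mathrm{Gr}\cap\mathbb P(L_{\le d})$.

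Suppose that $[v^n(s^n)]\to[y]\ne[v_0]$ for some points $s^n$. After normalization, $f_{v^n}(s^n+\cdot)\to f_y$ locally uniformly. By (19), for a large fixed $R$ and large $n$, the function $f_{v^n}$ has no zero on $|s-s^n|=R$. Its winding number on this circle is the degree of $y$, which is positive. So the disc contains a connected component of the zero set of $f_{v^n}$.

That zero set is a real algebraic set defined by equations of degree at most $d$. It has at most $d(2d-1)$ components [26]. We now extract such limits $y_j$ one after another, with mutually diverging centres. The bound shows that the process stops.

When it stops, $[v^n(s^n)]\to[v_0]$ whenever $s^n$ diverges from all the centres. Along a subsequence, any sequence of points either has this property or converges relative to exactly one centre. This alternative, with the decay of the $W_{y_j}$, proves uniform convergence. It also shows that, for large $n$, all zeros of $f_{v^n}$ lie in the discs. Adding winding numbers gives $\sum d_j=d$.

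(ii) Put $s=M\xi$. By homogeneity, the $L_k$-component of $v^{[M]}(s)$ is $M^{d-k}u_k$, where $u_k$ is the $L_k$-component of
$$\exp\Big(\xi P+\sum_{l\ge2}M^{1-l}P_l(\xi)\Big)v.$$
Identifying $L_0$ with $\mathbb C$, we have, uniformly in $\xi$ and $M\geq1$,
$$u_k=O\big((1+|\xi|)^{d-k}\big),\qquad u_0=\mathcal F_v(\xi)+O\big(M^{-1}(1+|\xi|)^{d-1}\big).$$

Fix a small $\epsilon>0$. Outside the $\epsilon$-discs about the roots, these estimates give
$$\operatorname{dist}\big([v^{[M]}(s)],[v_0]\big)=O(M^{-1}).\tag{20}$$
So all the centres lie in these discs. On the boundary of each disc, the winding number of $u_0$ is the multiplicity of the root. This proves (ii).

(iii) Since $Pv_1=\kappa v_0$, the $L_1$-component of $e^{\xi P}v$ is $\kappa^{-1}\mathcal F_v'(\xi)v_1$. In the disc about $\xi_j$, put $u=\kappa(s-M\xi_j-\delta_j)$. Taylor expansion at $\xi_j$ shows that $v^{[M]}(s)$ is proportional to
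$$y=(u+r_0)v_0+(1+r_1)v_1+r_2,\qquad r_2\perp v_0,v_1,$$
where
$$r_0=O\Big(\frac{(1+|u|)^2}M\Big),\qquad r_1=O\Big(\frac{1+|u|}M\Big),\qquad r_2=O\Big(\frac1M\Big).$$

Put $y_0=uv_0+v_1$. Then $\|y\wedge y_0\|=O\big((1+|u|)^2/M\big)$. Also $\|y\|\ge\frac12\|y_0\|$ if $\epsilon$ is small and $M$ is large. Hence the projective distance $\|y\wedge y_0\|/(\|y\|\|y_0\|)$ is $O(M^{-1})$ throughout the disc.

Since $A$ is Lipschitz, $W_{v^{[M]}}$ agrees in this disc with the $j$-th term of the sum up to $O(M^{-1})$. Each term of the sum is $O(M^{-1})$ outside its own disc. Together with (20), this proves (iii).

(iv) A number $\xi$ is a multiple root exactly when $e^{\xi P}v$ has no components in $L_0$ and $L_1$. By (C), the points of $C_\nu$ without these components lie in opposite cells with $\ell(\nu')\ge2$. They therefore form a set of codimension at least two. Its orbit under the one-parameter group $e^{-\xi P}$ has codimension at least one. ∎

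**Remark.** The number $2$ is an exponent of $\mathfrak g$ only in type $A$. In all other types, $P_2=0$, so the shifts $\delta_j$ vanish.

### 4.3 Higher-order RWs with the maximal amplitude

To include the $N$-fold transforms of [4] for every $N$, we allow loops in the adjoint group $G_{\rm ad}$. Let $\Gamma$ be a unitary Laurent polynomial loop in $G_{\rm ad}$ with $\Gamma(1)=1$. Factor $\Psi\Gamma=g_\Gamma\,p$, with $g_\Gamma$ a loop of the same kind and $p\in G_{\rm ad}[[z]]$. This factorization is unique. Define $Q^\Gamma$ by (8) with $A=g_\Gamma'(1)$.

**Lemma 3.** *Each $Q^\Gamma$ equals $\operatorname{Ad}k\,Q_v$ for some $[v]\in\mathrm{Gr}$ and some constant $k$ in the compact torus of $\mathfrak h$. Thus it is one of the RWs (18), up to constant phases of its components.*

*Proof.* The Coxeter element has no fixed vector. Hence $k\mapsto c^{-1}kck^{-1}$ maps the compact torus of $\mathfrak h$ in $G$ onto itself. Choose $k$ so that $c^{-1}kck^{-1}$ is the central element that represents the homotopy class of $\Gamma$.

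Then $\Sigma=w^{-\rho}kw^\rho$ is a Laurent polynomial loop in $z$, with values in $G_{\rm ad}$, in the same class. So $\gamma=\Sigma^{-1}\Gamma k$ lifts to $\mathcal G$. By (11), $\Sigma$ commutes with $\Psi$, and therefore $g_\Gamma=\Sigma g_\gamma k^{-1}$. Differentiating at $z=1$ gives
$$\rho+hg_\Gamma'(1)=\operatorname{Ad}k\,\big(\rho+hg_\gamma'(1)\big).$$
Now use (18) and the fact that $k$ commutes with $J$ and $K$. ∎

For a dominant coweight $\mu$, say that $Q^\Gamma$ has *order* $\mu$ if $\Gamma\in G_{\rm ad}[[z]]\,z^\mu\,G_{\rm ad}[[z]]$. For Hermitian $Y$, let $\widehat Y$ be its dominant conjugate in $\mathfrak t$. Write $q=\sum q_\beta E_\beta$ and $a=\sum a_\beta E_\beta$, where the $E_\beta$ are root vectors of $\mathfrak h$ with $(E_\beta,E_\beta^\dagger)=1$.

**Theorem 5.** *Take maxima over all RWs of order $\mu$ and all $(x,t)$. Then the following formulas hold, and each maximum is attained at the origin.*

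*(i) For Hermitian $Y\in\mathfrak p$,*
$$\max\,(\operatorname{Ad}K^{-1}Q-Q_0,\,Y)=2h\zeta\,(\mu,\widehat Y).$$

*(ii) For each component,*
$$\max|q_\beta|=|a_\beta|+\sqrt2\,h\zeta\,\frac{(\mu,\widehat\beta)}{|\beta|}.$$
*For a long root, this is $|a_\beta|+h\zeta(\mu,\theta)$.*

*(iii) For the $n\times m$ matrix equation, let $\sigma_1\ge\sigma_2\ge\cdots$ be the singular values of $a$, and let $\mu=(\mu_1\ge\dots\ge\mu_h)$. Then*
$$\max\operatorname{tr}(qq^\dagger)=\sum_{i=1}^{\min(m,n)}\big(\sigma_i+h\zeta(\mu_i-\mu_{h+1-i})\big)^2.$$

*Proof.* (i) Since $\Psi\in G[[z]]$, the loop $g=g_\Gamma$ has order $\mu$ for all $(x,t)$. Let $\pi$ be an irreducible representation of $G_{\rm ad}$ with highest weight $\varpi$.

The function $z^{(\varpi,\mu)}\pi(g)^{-1}$ is a polynomial, is unitary on the circle, and equals $1$ at $z=1$. By the maximum principle, it is a contraction in the disc. So its derivative at $z=1$, namely $(\varpi,\mu)-\pi(A)$, is positive semidefinite. Hence $(\varpi,\widehat A)\le(\varpi,\mu)$.

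These weights $\varpi$ generate the dominant cone. Therefore, for every Hermitian $Z$,
$$(A,Z)\le(\widehat A,\widehat Z)\le(\mu,\widehat Z).$$
Equality holds at the origin for $\Gamma=uz^\mu u^{-1}$, where $u$ is unitary and $\operatorname{Ad}u\,\widehat Z=Z$.

By (8), the quantity in (i) equals $2\eta(A,Z)$ with $Z=\mathrm i[J,Y]$. Since $Z=\operatorname{Ad}(e^{\mathrm i\pi J/2})Y$, we have $\widehat Z=\widehat Y$.

(ii) Apply (i) to $Y=e^{\mathrm i\phi}E_\beta+e^{-\mathrm i\phi}E_\beta^\dagger$, which is conjugate to $\sqrt2\,\beta/|\beta|$. Then maximize over $\phi$.

(iii) Let $Y=y+y^\dagger$, where the block $y$ has singular values $y_1\ge y_2\ge\cdots$. Then $(\mu,\widehat Y)=\sum y_i(\mu_i-\mu_{h+1-i})$. Put
$$t_i=\sigma_i+h\zeta(\mu_i-\mu_{h+1-i}),\qquad\tilde q=\operatorname{Ad}K^{-1}q.$$
Part (i) and von Neumann's trace inequality give $\operatorname{Re}\operatorname{tr}(\tilde qy^\dagger)\le\sum t_iy_i$. Taking $y=\tilde q$ yields $\|q\|^2\le\sum t_i^2$.

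For equality, give $y$ the singular vectors of $a$ and the singular values $t_i$. By (i), some RW has $\operatorname{Re}\operatorname{tr}(\tilde qy^\dagger)=\|y\|^2$ at the origin. Hence $\|q\|\ge\|y\|$ there. ∎

The $N$th-order vector RWs of [4] have $\mu=(0,\dots,0,-N)$ modulo constants, so $(\mu,\theta)=N$. Part (ii) then gives
$$\max\frac{|q_j|}{a_j}=1+N(n+1)\sin\frac{j\pi}{n+1}.$$
Part (i), applied to vectors $y$ with unimodular entries, gives
$$\max\frac{\|q\|_1}{\|a\|_1}=1+\frac{N(n+1)\sqrt n}{\sum_j\csc\frac{j\pi}{n+1}}.$$
These are the two amplitude formulas of [4].

## 5. Conclusions and discussions

The background (1) is the projective case of the formula $Q_0=2\mathrm i\zeta[\rho,J]$, with $\rho$ and $J$ lying in Cartan subalgebras in apposition. This formula gives a maximally degenerate plane wave for every focusing Fordy–Kulish equation, with the Coxeter number in the role of $n+1$. The RWs on these backgrounds, their splitting and their maximal amplitudes can then be treated in all types at once.

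Two questions remain outside this paper. We have not proved that every solution tending to a Coxeter background at infinity has the form (18). We also have not classified the plane waves that have a principal nilpotent Lax matrix at one point but fail the other conditions of Section 3.2.

## Appendix A. Derivation of (16) and (17)

Let $\varepsilon_0,\dots,\varepsilon_{h-1}$ be the standard basis of $\mathbb C^h$, with $\rho\varepsilon_k=(\frac{h-1}2-k)\varepsilon_k$. Then $\Lambda$ is the cyclic shift, $e_0=\varepsilon_{h-1}\varepsilon_0^\dagger$, and $\mathfrak h$ is spanned by $\Lambda,\dots,\Lambda^{h-1}$. The orthonormal vectors
$$f_j=h^{-1/2}\sum_ke^{\mathrm i(2k+1)\varphi_j}\varepsilon_k$$
satisfy $\Lambda f_j=\omega^jf_j$. We use this basis and take $J=\sum_{l\in I}f_lf_l^\dagger-m/h$.

For an $h$-th root of unity $y\ne1$, we have $\sum_{k=0}^{h-1}ky^k=h/(y-1)$. This gives, for $j\ne l$,
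$$2\mathrm i\rho_{jl}=\csc\varphi_{jl},\qquad h\theta_{jl}=-2\mathrm i\sin\varphi_{jl}.$$
For all $j$ and $l$, we also have $h(e_0^\dagger)_{jl}=e^{-\mathrm i(\varphi_j+\varphi_l)}$. Hence $\kappa=-2\zeta\sum_{l\in I}\omega^{-l}$.

The same summation formula shows that $D$ acts on diagonal entries as $\zeta\mathcal C$, where $\mathcal C_{jl}=\cot\varphi_{jl}$ and $\mathcal C_{jj}=0$. This gives $a$ and $B$.

The rows of $\mathcal C$ sum to zero. The addition formula for the cotangent then gives $(\mathcal C^2)_{jl}=h-2\csc^2\varphi_{jl}$ for $j\ne l$. Therefore
$$(DB)_j=mh\zeta^2-2R_j\quad(j\notin I),\qquad(DB)_l=-nh\zeta^2+2R_l\quad(l\in I).$$

By (10) and (13), $2\Omega$ is $DB$ plus the diagonal part of $\frac12[Q_0,[J,Q_0]]=\operatorname{diag}(-a^\dagger a,\,aa^\dagger)$. Thus
$$2\Omega_j=mh\zeta^2-R_j,\qquad2\Omega_l=-nh\zeta^2+R_l,$$
which proves (16). Substituting the entries of $\rho$, $\theta$ and $e_0^\dagger$ in (15) gives (17).
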